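\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\bf\LARGE Segre invariants and Kodaira--Spencer maps\\[2mm] of direct images}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Beauville conjectured that the direct image of a general vector bundle under a finite cover of a curve of genus at least two is stable. We do not prove this conjecture. Using Hecke modifications, we show for every cover that the Segre invariants of this direct image are those of a general bundle, up to an error independent of the cover. We deduce that a destabilizing subbundle has rank and corank greater than $(N/5)^{2/3}$, where $N$ is the rank of the direct image. We also show that the infinitesimal form of the conjecture is false on every curve of genus two, and we find the optimal slope threshold above which it holds.
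\end{abstract}

\section{Introduction}
Direct images of line bundles are a basic source of vector bundles on curves. Beauville--Narasimhan--Ramanan \cite{BNR} showed that a general bundle is such a direct image for a suitable cover, and used this to study generalized theta functions. Beauville \cite{B00}, \cite[Conjecture 6.5]{B06} conjectured that for an \emph{arbitrary} cover of a curve of genus at least two, the direct image of a general bundle is stable. He proved it for \'etale covers, for covers of small degree, and for line bundles of small Euler characteristic, the bounds depending on the genus.

Coskun--Larson--Vogt \cite{CLV23} proved the conjecture for a general cover in each component of the Hurwitz space, by degenerating to a nodal cover. This method gives no information on a given cover, and their survey \cite[Remark 6.7]{CLV26} records the conjecture as open.

\paragraph{Setting of the problem:} Let $f:X\to Y$ be a finite morphism of degree $n$ between smooth connected complex projective curves, where $Y$ has genus $g\geq2$. Let $V$ be a general stable bundle of rank $r$ and degree $d$ over $X$. Then $E=f_*V$ has rank $N=rn$. For $0<u<N$, its Segre invariant is
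$$s_u(E)=\min\{u\deg E-N\deg U\ :\ U\subset E,\ \rk U=u\}.$$
The conjecture says that all these integers are positive. For a general bundle over $Y$ they are at least $u(N-u)(g-1)$.

\paragraph{Question:} For an arbitrary cover, how close is $s_u(f_*V)$ to its general value? Can the conjecture be proved by first order deformations?

\paragraph{Motivation:} It suffices to prove the conjecture for line bundles $L$. If the general $f_*L$ is unstable, then its Harder--Narasimhan filtration extends along every first order deformation of $L$. So semistability would follow from the assertion that this happens for no unstable $f_*L$. We call this assertion the \emph{infinitesimal form} of the conjecture.

Our results fall short of Beauville's conjecture. The first two hold with no hypothesis on the cover. The third disproves the infinitesimal form.

\medskip
\noindent\textbf{Theorem \ref{A}:} \emph{Set $\epsilon_u=u(u-1)\left(u(g-1)+\frac12\right)$. Then $s_u(f_*V)$ and $s_{N-u}(f_*V)$ are at least
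$$u(N-u)(g-1)-\epsilon_u.$$
For all but at most $\epsilon_u$ classes of $d$ modulo $N$, the invariant $s_u(f_*V)$ is equal to that of a general bundle of the same rank and degree.}

\medskip
\noindent\textbf{Theorem \ref{B}:} \emph{A proper non-zero subbundle of $f_*V$ of slope at least $\mu(f_*V)$ has rank and corank greater than $(N/5)^{2/3}$.}

\medskip
\noindent\textbf{Theorem \ref{C}:} \emph{Let $Y$ be any curve of genus two and $m\geq12$ an even integer. There are a cover $f:X\to Y$ of degree $2m^2$ and a line bundle $L$ over $X$ such that $f_*L$ is unstable, with Harder--Narasimhan sequence
$$0\to F\to f_*L\to Q\to0,\qquad \mu(F)-\mu(Q)=1-\frac4m,$$
and $F$ extends along every first order deformation of $L$. Nevertheless the direct image of a general line bundle of the same degree is semistable.}

\medskip
This cannot happen when the slopes differ by more than $1$ (Proposition \ref{threshold}), so the constant $1$ is optimal.

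For the first two theorems, we fix a subbundle $U$ and consider the line bundles whose direct image receives a map from $U$. They form a locus whose codimension is bounded in terms of $g$ and $\rk U$. A bounded number of Hecke modifications spreads this locus over the whole Picard variety, where a bound of Raynaud--Hirschowitz type applies. For the third theorem, $X$ is a complete intersection in $Y\times\Pic^0(Y)$, and $F$ and $Q$ are built from the bundles of Raynaud \cite{Ray}. The required vanishing comes from the base point of the linear system $|K_Y+y|$.

\section{Direct images and their Segre invariants}
\subsection{Direct images}
Let $g_X$ be the genus of $X$ and $K_{X/Y}=K_X\otimes f^*K_Y^{-1}$. For $L\in\Pic^d(X)$, the Riemann--Roch theorem gives
\begin{equation}\label{degree}
n\,\mu(f_*L)=d+1-g_X+n(g-1).
\end{equation}
For any bundle $V$ over $X$, the trace $\Tr:f_*K_{X/Y}\to\OO_Y$ induces an isomorphism
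\begin{equation}\label{duality}
(f_*V)^\vee\cong f_*(V^\vee\otimes K_{X/Y}).
\end{equation}
Recall that, in characteristic zero, a bundle over a curve is semistable if and only if its pull-back by a finite cover is semistable \cite[Lemma 3.2.2]{HL}.

\subsection{Segre invariants}
For a bundle $E$ of rank $N$ over $Y$, we have $s_{N-u}(E)=s_u(E^\vee)$ and $s_u(E)\equiv u\deg E$ modulo $N$. In a family of bundles the condition $s_u\leq s$ is closed, because relative Quot schemes are proper.

\begin{theorem}[Hirschowitz \cite{Hir}, see also \cite{CH}]\label{Hirschowitz}
Let $0\leq\varepsilon\leq N-1$ be the integer such that $u(N-u)(g-1)+\varepsilon\equiv u\deg E$ modulo $N$. Then
$$s_u(E)\leq u(N-u)(g-1)+\varepsilon,$$
with equality for a general stable bundle $E$.
\end{theorem}

\section{Hecke modifications and sections of twisted bundles}
For $x\in X$, the sheaf $f_*L(-x)$ has colength one in $f_*L$. These Hecke modifications preserve the class of direct images, and $L(-x)$ is general when the pair $(L,x)$ is general. We use them to compare different degrees.

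\begin{definition}
Let $G$ be a vector bundle over $X$. We denote by $h_G(d)$ the value of $h^0(G\otimes L)$ for general $L\in\Pic^d(X)$, and we set $\rho_G(d)=h_G(d)-h_G(d-1)$. We denote by $S(L)\subset G$ the saturation of the image of the evaluation map $H^0(G\otimes L)\otimes L^{-1}\to G$.
\end{definition}

The next proposition belongs to the circle of ideas of Raynaud \cite[\S1]{Ray} and Hirschowitz \cite{Hir}. In rank two it contains Raynaud's theorem on the existence of theta divisors. We give a proof, since we need the precise constant.

\begin{proposition}\label{twists}
Let $G$ be a semistable bundle of rank $u$ over $X$. If $h_G(d)>0$, then
$$\mu(G)+d\geq g_X-\frac{u-1}{2}.$$
\end{proposition}
\begin{proof}
For general $x$, the difference $h^0(G\otimes L)-h^0(G\otimes L(-x))$ is the rank of $S(L)$. So $S(L)$ has rank $\rho_G(\deg L)$ for general $L$. As $S(L(-x))\subset S(L)$, the function $\rho_G$ is non-decreasing, and it is at most $u$. These facts hold for every bundle $G$.

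Let $d_0\leq d$ be the least integer with $h_G(d_0)>0$. Let $d_1=d_0+\ell$ be the least integer $d_1\geq d_0$ with $\rho_G(d_1+1)=\rho_G(d_1)$, and call this common value $\rho$. Then $\rho_G(d_0+i)\geq i+1$ for $0\leq i\leq\ell$. Hence
\begin{equation}\label{growth}
\ell\leq\rho-1,\qquad h_G(d_1)\geq\rho+\sum_{i=1}^{\ell}i.
\end{equation}

For general $(L,x,x')\in\Pic^{d_1}(X)\times X^2$, the subbundles $S(L)$ and $S(L(x-x'))$ lie in $S(L(x))$, and all three have rank $\rho$. So they are equal. We repeat this $g_X$ times. Since the map
$$\Pic^{d_1}(X)\times X^{2g_X}\to\Pic^{d_1}(X)^2,\qquad (L,x_i,x_i')\mapsto\Big(L,\ L\big(\textstyle\sum_i (x_i-x_i')\big)\Big)$$
is surjective, we get $S(L)=S(L')$ for a general pair $(L,L')$. Thus there is a fixed subbundle $S\subset G$ of rank $\rho$ such that $S(L)=S$ for general $L\in\Pic^{d_1}(X)$.

We have $h_S(d_1)=h_G(d_1)$ and $\rho_S(d_1)=\rk S$. By monotonicity, $\rho_S(e)=\rk S$ for all $e\geq d_1$. So the general value of $h^1(S\otimes L)$ is the same in all degrees $e\geq d_1$, and it is therefore zero. The Riemann--Roch theorem gives
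$$h_G(d_1)=\rho\,\big(\mu(S)+d_0+\ell+1-g_X\big).$$
By \eqref{growth} we obtain
$$\mu(S)+d_0-g_X\ \geq\ -\frac1\rho\sum_{i=1}^{\ell}(\rho-i)\ \geq\ -\frac{\rho-1}{2}.$$
We conclude since $\mu(S)\leq\mu(G)$, $d_0\leq d$ and $\rho\leq u$.
\end{proof}

\begin{proposition}\label{codim}
Let $G$ be a semistable bundle of rank $u$ over $X$, and let $c\geq0$ be an integer. Suppose that the locus $\{L\in\Pic^d(X):H^0(G\otimes L)\neq0\}$ has a component $W$ of codimension at most $c$. Then
$$\mu(G)+d+c\geq g_X-\frac{u-1}{2}.$$
\end{proposition}
\begin{proof}
Let $Z\subsetneq\Pic^e(X)$ be closed and irreducible. Then $Z+X\subset\Pic^{e+1}(X)$ is closed and irreducible. If it had the same dimension as $Z$, we would have $Z+x=Z+x'$ for all $x,x'$. Then $Z$ would be invariant under $\Pic^0(X)$, which is impossible. So $\dim(Z+X)>\dim Z$.

Applying this $c$ times to $W$, we see that every line bundle of degree $d+c$ has the form $L(D)$, with $L\in W$ and $D$ effective. Hence $h_G(d+c)>0$, and Proposition \ref{twists} applies.
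\end{proof}

\section{Subbundles of a general direct image}
\begin{theorem}\label{A}
Let $V$ be a general stable bundle of rank $r$ and degree $d$ over $X$, and let $0<u<N=rn$. Set $\epsilon_u=u(u-1)\left(u(g-1)+\frac12\right)$. Then $s_u(f_*V)$ and $s_{N-u}(f_*V)$ are at least
$$u(N-u)(g-1)-\epsilon_u.$$
For all but at most $\epsilon_u$ classes of $d$ modulo $N$, the invariant $s_u(f_*V)$ is equal to that of a general bundle of the same rank and degree.
\end{theorem}
\begin{proof}
The bound on $s_u$ says that every subsheaf $U\subset f_*V$ of rank $u$ satisfies
\begin{equation}\label{slope}
N\big(\mu(f_*V)-\mu(U)\big)\geq(N-u^2)(g-1)-\frac{u-1}{2}.
\end{equation}

Assume first that $r=1$. The locus where \eqref{slope} fails is closed in $\Pic^d(X)$. Suppose that it is everything. The right hand side of \eqref{slope} decreases with $u$. So every $f_*L$ contains a \emph{stable} subsheaf, of some rank $v\leq u$ and some degree $e$, which violates \eqref{slope} with $v$ in place of $u$.

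There is a family $(U_t)_{t\in T}$ containing all stable bundles of rank $v$ and degree $e$, where $T$ is a variety of dimension $c=v^2(g-1)+1$. Consider the closed subset
$$\mathcal W=\{(t,L)\ :\ \Hom(U_t,f_*L)\neq0\}\subset T\times\Pic^d(X).$$
There are countably many pairs $(v,e)$, so for one of those violating \eqref{slope} the set $\mathcal W$ dominates $\Pic^d(X)$. Then some fibre $\mathcal W_t$ has a component of codimension at most $c$ in $\Pic^d(X)$.

We have $\Hom(U_t,f_*L)=H^0(f^*U_t^\vee\otimes L)$, and $f^*U_t^\vee$ is semistable of slope $-n\mu(U_t)$. Proposition \ref{codim} gives
$$-n\mu(U_t)+d+v^2(g-1)+1\geq g_X-\frac{v-1}{2}.$$
By \eqref{degree}, this is the inequality \eqref{slope} for $U_t$, a contradiction.

For arbitrary $r$ we use Beauville's reduction \cite{B00}. Let $p:X'\to X$ be a connected \'etale cover of degree $r$, and let $L\in\Pic^d(X')$ be general. The bundle $p_*L$ has rank $r$ and degree $d$, and it satisfies \eqref{slope} by the first case applied to $f\circ p$. The condition is open, and the stack of bundles of rank $r$ and degree $d$ over $X$ is irreducible. So \eqref{slope} holds for general $V$. The bound on $s_{N-u}$ follows from \eqref{duality}.

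Finally, let $\varepsilon$ be the integer of Theorem \ref{Hirschowitz} for $E=f_*V$. If $s_u(E)$ is not the general value, it is smaller by at least $N$. This forces $N-\epsilon_u\leq\varepsilon\leq N-1$. Now
$$\varepsilon\equiv u\big(\deg E+u(g-1)\big)\pmod N,$$
and $\deg E-d$ does not depend on $d$. Put $b=\gcd(u,N)$. As $d$ runs through the classes modulo $N$, the integer $\varepsilon$ runs $b$ times through the multiples of $b$ in $[0,N-1]$. At most $\epsilon_u/b$ of these lie in $[N-\epsilon_u,N-1]$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{B}
Let $V$ be as above, and let $F$ be a proper non-zero subbundle of $f_*V$ with $\mu(F)\geq\mu(f_*V)$. Let $k$ be the rank or the corank of $F$. Then
$$N<k\left(2\left\lceil\sqrt{2k/(g-1)}\right\rceil+1\right).$$
In particular $k>(N/5)^{2/3}$.
\end{theorem}
\begin{proof}
By \eqref{duality} we may assume that $k=\rk F$. Theorem \ref{A} for $u=1$ shows that $k\geq2$. Hence $u=\lceil\sqrt{2k/(g-1)}\,\rceil$ satisfies $u\leq k$ and $1/u\leq u(g-1)/2k$.

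We apply Theorem \ref{Hirschowitz} to $F$, or take $U=F$ if $u=k$. We get a subbundle $U\subset F$ of rank $u$ with
$$\mu(F)-\mu(U)<(g-1)\Big(1-\frac uk\Big)+\frac1u\leq(g-1)\Big(1-\frac u{2k}\Big).$$
On the other hand, \eqref{slope} gives
$$\mu(F)-\mu(U)\geq\mu(f_*V)-\mu(U)\geq(g-1)\Big(1-\frac{u(2u+1)}{2N}\Big).$$
Therefore $N<k(2u+1)$. For $k\geq2$ we have $2u+1\leq2\sqrt{2k}+3\leq5\sqrt k$, which gives the last assertion.
\end{proof}

\section{Kodaira--Spencer map}
Let $L$ be a line bundle over $X$, and let $0\to F\to f_*L\to Q\to0$ be an exact sequence of non-zero vector bundles over $Y$.

\begin{definition}
The Kodaira--Spencer map of this sequence is the map
$$\kappa:H^1(X,\OO_X)=H^1(Y,f_*\OO_X)\longrightarrow\Ext^1(F,Q)$$
induced by $f_*\OO_X\to\mathcal End(f_*L)\to\mathcal Hom(F,Q)$.
\end{definition}

The subbundle $F$ extends along the first order deformation of $L$ with class $v$ if and only if $\kappa(v)=0$; see \cite[Proposition 2.2.7]{HL}. By generic smoothness, $\kappa$ vanishes at a general point of any component of the relative Quot scheme which dominates the Picard variety and has locally free general quotient. This is why the infinitesimal form of the conjecture would imply semistability.

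By \eqref{duality}, $Q^\vee$ is a subbundle of $f_*(L^{-1}\otimes K_{X/Y})$. Multiplication of sections over $X$ therefore defines a map of sheaves
$$\mathsf m:F\otimes Q^\vee\otimes K_Y\longrightarrow f_*K_X.$$

\begin{lemma}\label{transpose}
The map $\kappa$ is Serre dual to $H^0(\mathsf m)$.
\end{lemma}
\begin{proof}
The map $f_*\OO_X\to(F\otimes Q^\vee)^\vee$ sends a function $\varphi$ to the form $s\otimes t\mapsto\Tr(\varphi st)$. Its transpose is the map $F\otimes Q^\vee\to f_*K_{X/Y}$ given by $s\otimes t\mapsto st$.
\end{proof}

\begin{proposition}\label{threshold}
If $\mu_{\min}(F)-\mu_{\max}(Q)>1$, then $\kappa\neq0$.
\end{proposition}
\begin{proof}
The bundle $F\otimes Q^\vee\otimes K_Y$ has minimal slope greater than $2g-1$, so it is globally generated. The map $\mathsf m$ is non-zero because $X$ is integral. Hence $H^0(\mathsf m)\neq0$.
\end{proof}

\section{Some line bundles over $Y\times\Pic^0(Y)$}
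From now on $g=2$. Fix a Weierstrass point $w\in Y$, and set
$$A=\Pic^0(Y),\qquad j(y)=\OO_Y(y-w),\qquad \Theta=j(Y)\subset A.$$
The divisor $\Theta$ is a symmetric principal polarization. Let $\pi:Y\times A\to Y$ be the projection.

We write line bundles additively. For morphisms $a,b$ from a variety to $A$, set
$$q(a)=a^*\OO_A(\Theta),\qquad\langle a,b\rangle=q(a+b)-q(a)-q(b).$$
By the theorem of the cube, $\langle\, ,\rangle$ is biadditive and $q(\beta a)=\beta^2q(a)$ for all integers $\beta$. On $Y\times A$ we denote by $a$ the second projection, and by $j$ the map $j\circ\pi$. The bundle $j^*\OO_A(\Theta)$ has degree $2$. Moreover, the autoduality of the Jacobian \cite[\S11.3]{BL} says that
\begin{equation}\label{Poincare}
-\langle a,j\rangle\big|_{Y\times\{a_0\}}\cong a_0\qquad\text{for every }a_0\in A.
\end{equation}

\begin{definition}
For integers $\alpha>0$ and $\beta$, we set $\MM_{\alpha,\beta}=\alpha\,q(a)-\beta\langle a,j\rangle$.
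\end{definition}

The bundle $\pi_*\MM_{\alpha,1}$ is, up to duality and translation, the bundle of Raynaud \cite[\S3]{Ray}. The following computation is the usual one for these bundles.

\begin{lemma}\label{Raynaud}
Let $B\in\Pic(Y)$ and $\xi\in\Pic^0(A)$. Set
$$\MM=\MM_{\alpha,\beta}+\pi^*B+a^*\xi,\qquad h=\deg B-\frac{2\beta^2}{\alpha}.$$
Then $\pi_*\MM$ is semistable of rank $\alpha^2$ and slope $h$. If $\alpha\geq2$ and $h>3$, then $\MM$ is ample and globally generated.
\end{lemma}
\begin{proof}
Choose a connected \'etale cover $\nu:Y'\to Y$ and a map $j':Y'\to A$ with $\alpha j'=j\circ\nu$. The pull-back of $\MM$ to $Y'\times A$ is
$$(a-\beta j')^*\big(\OO_A(\alpha\Theta)+\xi\big)+B',\qquad B'=\nu^*B-\alpha\beta^2q(j')+(\beta j')^*\xi .$$
After the automorphism $(y',a)\mapsto(y',a-\beta j'(y'))$, this is the exterior product of $B'\in\Pic(Y')$ and $\OO_A(\alpha\Theta)+\xi$. Hence $\nu^*\pi_*\MM$ is a sum of $\alpha^2$ copies of $B'$. Since $\alpha^2\deg q(j')=2\deg\nu$, we have $\deg B'=h\deg\nu$. This proves the first assertion, and shows that $\MM$ is ample if $h>0$.

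If $h>3=2g-1$, the semistable bundle $\pi_*\MM$ is globally generated. If $\alpha\geq2$, then $\MM$ is generated on each fibre of $\pi$ and has no higher cohomology there. So $\pi^*\pi_*\MM\to\MM$ is surjective, and $\MM$ is globally generated.
\end{proof}

Let $m$ be a positive integer, and let $\tau(y,a)=(y,j(y)-a)$. This is an involution of $Y\times A$ over $Y$. We define
$$\LL_1=\MM_{m,1},\qquad\LL_2=\tau^*\LL_1+\pi^*\OO_Y(w),\qquad F_i=\pi_*\LL_i.$$
Then $F_2\cong F_1(w)$. By Lemma \ref{Raynaud}, both bundles are semistable of rank $m^2$, and
\begin{equation}\label{slopes}
\mu(F_1)=-\frac2m,\qquad\mu(F_2)=1-\frac2m.
\end{equation}
Expanding $\tau^*\LL_1=m\,q(j-a)-\langle j-a,j\rangle$, we find $\tau^*\LL_1=\MM_{m,m-1}+(m-2)q(j)$. Therefore
\begin{equation}\label{sum}
\LL_1+\LL_2=\MM_{2m,m}+\pi^*B_0,\qquad\text{with }\deg B_0=2m-3.
\end{equation}

\begin{proposition}\label{vanishing}
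The multiplication map
$$H^0(Y,F_1\otimes F_2\otimes K_Y)\longrightarrow H^0(Y\times A,\ \LL_1+\LL_2+\pi^*K_Y)$$
is zero.
\end{proposition}
\begin{proof}
Let $p_1$, $p_{12}$, $p_{13}$ be the projections of $Y\times A\times A$. By the K\"unneth formula, the source is the space of sections of
$$\mathcal N=p_{12}^*\LL_1+p_{13}^*\LL_1+p_1^*K_Y(w).$$
The multiplication map is the pull-back of sections by $(y,a)\mapsto(y,a,j(y)-a)$.

Fix a point $(y_0,a_0)$. By \eqref{Poincare}, the restriction of $\mathcal N$ to the curve $Y\times\{a_0\}\times\{j(y_0)-a_0\}$ is
$$a_0+\big(j(y_0)-a_0\big)+K_Y(w)=K_Y(y_0).$$
By the residue theorem, every section of this line bundle vanishes at $y_0$. So every section of $\mathcal N$ vanishes at $(y_0,a_0,j(y_0)-a_0)$.
\end{proof}

\section{Unstable direct images with zero Kodaira--Spencer map}
\begin{theorem}\label{C}
Let $Y$ be a curve of genus two and $m\geq12$ an even integer. There are a smooth connected curve $X$, a cover $f:X\to Y$ of degree $2m^2$ and a line bundle $L$ over $X$ with the following properties.
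\begin{enumerate}
\item There is an exact sequence $0\to F\to f_*L\to Q\to0$, where $F$ and $Q$ are semistable of rank $m^2$ and $\mu(F)-\mu(Q)=1-4/m$.
\item The Kodaira--Spencer map of this sequence is zero.
\item For a general line bundle $L'$ of the same degree as $L$, the bundle $f_*L'$ is semistable.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The curve.} With $B_0$ as in \eqref{sum}, write $B_0=B_1+B_2$, where $\deg B_1=m-2$ and $\deg B_2=m-1$. For $\xi\in\Pic^0(A)$, set
$$\DD_1=\MM_{m,m/2}+\pi^*B_1+a^*\xi,\qquad\DD_2=\MM_{m,m/2}+\pi^*B_2-a^*\xi.$$
Then $\DD_1+\DD_2=\LL_1+\LL_2$. The number $h$ of Lemma \ref{Raynaud} is at least $m/2-2\geq4$ for both bundles, so they are ample and globally generated.

By Bertini's theorem, general members of $|\DD_1|$ and $|\DD_2|$ meet in a smooth connected curve $X$. Its intersection number with a fibre of $\pi$ is $(m\Theta)^2=2m^2$. Thus $f=\pi|_X$ is finite of degree $2m^2$. By adjunction,
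\begin{equation}\label{adjunction}
K_{X/Y}\cong(\LL_1+\LL_2)|_X.
\end{equation}
We take $L=\LL_1|_X$.

\emph{The exact sequence.} The restrictions of $\LL_1-\DD_1$ and $\LL_1-\DD_2$ to the fibre over $y$ are
$$\Big(\frac m2-1\Big)\langle a,j(y)\rangle\mp\xi\ \in\ \Pic^0(A).$$
As $y$ varies, the first term describes a curve in the surface $\Pic^0(A)$. We choose $\xi$ such that $\xi$ and $-\xi$ avoid this curve. Then $\LL_1-\DD_i$ is a non-trivial element of $\Pic^0(A)$ on every fibre, so all its direct images under $\pi$ vanish.

The Koszul resolution of the ideal of $X$ gives
$$0\to\LL_2^{-1}\to(\LL_1-\DD_1)\oplus(\LL_1-\DD_2)\to\mathcal I_X\otimes\LL_1\to0.$$
Hence $R^i\pi_*(\mathcal I_X\otimes\LL_1)\cong R^{i+1}\pi_*\LL_2^{-1}$. As $\LL_2$ is ample on the fibres, this sheaf is zero for $i=0$. For $i=1$ it is $F_2^\vee$, by relative duality. Since $R^1\pi_*\LL_1=0$, restriction to $X$ gives an exact sequence
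\begin{equation}\label{first}
0\to F_1\to f_*L\to F_2^\vee\to0.
\end{equation}
We set $F=F_1$ and $Q=F_2^\vee$. The first assertion follows from \eqref{slopes}.

\emph{The Kodaira--Spencer map.} We have $\LL_2-\DD_1=\DD_2-\LL_1$ and $\LL_2-\DD_2=\DD_1-\LL_1$. So the same argument applies to $\LL_2$, and restriction to $X$ gives
\begin{equation}\label{second}
0\to F_2\to f_*(\LL_2|_X)\to F_1^\vee\to0.
\end{equation}
By \eqref{duality} and \eqref{adjunction}, the middle term is $(f_*L)^\vee$. Both \eqref{second} and the dual of \eqref{first} are its Harder--Narasimhan sequence. By uniqueness, the subbundle $Q^\vee\subset f_*(\LL_2|_X)$ is the image of $F_2$ under restriction.

Thus $H^0(\mathsf m)$ is the multiplication map of Proposition \ref{vanishing} followed by restriction to $X$. It is zero, and so $\kappa=0$ by Lemma \ref{transpose}.

\emph{The general line bundle.} Let $d=\deg L$. By \eqref{slopes} and \eqref{first}, $\mu(f_*L)=-1/2$. Let $G$ be a stable bundle of rank $2$ and degree $3$ over $Y$. By \eqref{degree} we have $\mu(f^*G)+d=g_X-1$. Proposition \ref{twists} with $u=2$ gives $h_{f^*G}(d)=0$, that is, $H^0(G\otimes f_*L')=0$ for general $L'\in\Pic^d(X)$.

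A subsheaf $U\subset f_*L'$ of slope greater than $-1/2$ would satisfy $\chi(G\otimes U)>0$, and would give a non-zero section of $G\otimes f_*L'$. Hence $f_*L'$ is semistable.
\end{proof}

\paragraph{Some comments:} Letting $m$ tend to infinity, we see that the constant $1$ of Proposition \ref{threshold} cannot be lowered on any curve of genus two.

In Theorem \ref{C} we have $\Hom(F,Q)=0$ and $\kappa=0$. So the map from the relative Quot scheme to $\Pic^d(X)$ is bijective on tangent spaces at the point $(L,Q)$, although it is not dominant. An argument based on $\kappa$ must therefore use that $L$ is general, and not only that $\kappa$ vanishes at $L$.

By Theorem \ref{B}, what remains of Beauville's conjecture is to exclude destabilizing subbundles whose rank and corank both exceed $(N/5)^{2/3}$. Our method does not reach them.

\end{document}
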